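\documentclass[11pt]{amsart}
\usepackage[margin=3.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Alt}{\mathrm{Alt}}

\title{Counting the elements of a solubilizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sabatini recently proved that, for an element $x$ and a subgroup $K$ of a finite group,
the number of $g \in K$ such that $\langle x,g\rangle$ is soluble is a multiple of the
order of the normalizer of $\langle x\rangle$ in $K$.
We obtain this theorem from a single application of the orbit-stabilizer lemma,
with no induction on the group. The argument also identifies the ratio as a number of orbits.
\end{abstract}

\maketitle

\section{Introduction}

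Fix an element $x$ of a finite group $G$. Its \emph{solubilizer} is
\[
\Sol_G(x) := \{ g \in G : \langle x,g\rangle \text{ is soluble} \},
\]
and $N_G(x)$ denotes the normalizer of $\langle x\rangle$.
Although $\Sol_G(x)$ need not be a subgroup, Hai-Reuven showed in 2013 that its size is a
multiple of $|C_G(x)|$ \cite[Proposition~2.13]{HR13}.

Mousavi, Poozesh and Zamani \cite[Conjecture~3]{MPZ25} predicted that $C_G(x)$ can be
replaced by $N_G(x)$. After partial results in \cite{ACSS25,Mou26}, this was confirmed in
2026 by Sabatini \cite[Theorem~1.1]{Sab26}, in the following stronger form.

\begin{theorem}[Sabatini, 2026] \label{thMain}
For every finite group $G$, every $x \in G$ and every subgroup $K$ of $G$,
\[
|N_G(x) \cap K| \qquad \text{divides} \qquad |\Sol_G(x) \cap K| .
\]
\end{theorem}

The only earlier proof we know is the inductive one in \cite{Sab26}.
This note gives a direct proof. It rests on the observation that the solubility of
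$\langle x,g\rangle$ can be read off from the sequence of subgroups
\[
\langle x\rangle,\quad \langle x\rangle^{g},\quad \langle x\rangle^{g^2},\quad \ldots
\]
We then sort the elements $g$ according to their sequences.
This way of counting is not new. It is the method of ``tails'' of Klyachko and Mkrtchyan
\cite[Sections~3--4]{KM14}, \cite[Section~4]{KM17}, which builds on
\cite{Sol69,GRV12}, and a partition of the same kind appears in Brauer's proof of
Frobenius' theorem \cite{Bra69}. Our contribution is to see that it applies to solubilizers
and normalizers. In this setting the count takes a few lines, and we give it in full.

A small variation shows that the divisibility already holds within each double coset.
For $\ell \geq 1$, let $\Sol_{G,\ell}(x)$ consist of those $g \in G$ for which
$\langle x,g\rangle$ is soluble of derived length at most $\ell$.

\begin{theorem} \label{thDouble}
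Let $x,y$ be elements of a finite group $G$, and let $H \leqslant N_G(x)$.
\begin{itemize}
\item[(i)] $|H|$ divides $|\Sol_G(x) \cap HyH|$.
\item[(ii)] If $H \leqslant C_G(x)$, then $|H|$ divides $|\Sol_{G,\ell}(x) \cap HyH|$
for all $\ell \geq 1$.
\end{itemize}
\end{theorem}

Taking $H=C_G(x)$ in (ii) and summing over the double cosets recovers
\cite[Theorem~1.2]{Sab26}, which was derived there from a theorem of P.~Hall.

\section{Preliminaries}

Groups act on the right, and $X^g = g^{-1}Xg$.
When a group $H$ acts on a set, $H_\sigma$ is the stabilizer of the point $\sigma$.

The proof of Theorem~\ref{thMain} needs two textbook facts.
First, if $M \unlhd U$ and $U/M$ is cyclic, then $U$ is soluble if and only if $M$ is.
Second, by the orbit-stabilizer lemma, every point $\sigma$ in an orbit $\mathcal O$ of a
finite group $H$ satisfies $|H_\sigma| = |H|/|\mathcal O|$, so that
\begin{equation} \label{eqOrbit}
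\sum_{\sigma \in \mathcal O} |H_\sigma| = |H| .
\end{equation}

\section{Sabatini's proof and a simplification}

Throughout this section,
\[
X := \langle x\rangle, \qquad H := N_G(x) \cap K, \qquad A := \Sol_G(x) \cap K .
\]
Sabatini's argument is an induction on $|K|$. He chooses $T \leqslant H$ maximal among the
normal subgroups of $K$ for which all the groups $\langle x,a,T\rangle$, $a \in A$, are
soluble. He shows that $H/T$ meets $Z(K/T)$ trivially and that $A$ is a union of cosets of
$T$. He then counts the fixed points of $H/T$ on these cosets, handling each nonidentity
class by the inductive hypothesis for the preimage of a centralizer.

None of these steps is needed if $H$ acts on sequences of conjugates of $X$, because the
number of elements giving a sequence is exactly the order of its stabilizer.

\begin{proof}[Proof of Theorem~\ref{thMain}]
To each $g \in K$ attach the sequence
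\[
s(g) := (X,\, X^{g},\, X^{g^2},\, \ldots) .
\]
Its terms generate a subgroup of $\langle x,g\rangle$ which contains $x$ and is normalized
by $g$, and so is normal with cyclic quotient. Hence $A = s^{-1}(S)$, where $S$ is the set
of sequences in $s(K)$ whose terms generate a soluble group.

Let $K$ act on sequences of subgroups of $G$ by conjugating every term.
For $h \in H$ we have $X^h = X$, and so $s(g)^h = s(g^h)$. Thus $H$ acts on $S$.

Let $\sigma = s(g) \in S$ and $k \in K$. Then $s(k) = \sigma$ if and only if $k$ conjugates
each term of $\sigma$ to the next one, that is, if and only if $\sigma^k = \sigma^g$.
So $s^{-1}(\sigma)$ is the coset $K_\sigma g$. Moreover $K_\sigma = H_\sigma$, because
$\sigma$ begins with $X$. Therefore
\[
|A| = \sum_{\sigma \in S} |H_\sigma| ,
\]
and by \eqref{eqOrbit} each $H$-orbit on $S$ contributes exactly $|H|$ to this sum.
\end{proof}

\begin{remark}
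The ratio $|A|/|H|$ is thus the number of $H$-orbits on $S$.
For instance, let $G=K=\Alt(5)$ and $x=(1\,2\,3)$. Here $A$ is the union of $H$ and two
copies of $\Alt(4)$. The $6$ elements of $H$ all give the constant sequence.
The other $18$ elements of $A$ give distinct sequences, which form three regular orbits.
Accordingly $|A| = 4 \cdot 6$.
\end{remark}

\begin{remark}
We never used that $X$ is cyclic. For any subgroups $X$ and $K$ of $G$, the same proof
shows that $|N_G(X) \cap K|$ divides the number of $g \in K$ with $\langle X,g\rangle$
soluble.
\end{remark}

\section{Centralizers and the double coset version}

To keep track of double cosets, we replace the conjugates of $\langle x\rangle$ with the
cosets of $H$. The first paragraph of the next proof is essentially the main theorem of
\cite{KM17} for homomorphisms from $\mathbb Z$ to $G$.

\begin{proof}[Proof of Theorem~\ref{thDouble}]
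Let $G$ act by right multiplication on sequences of right cosets of $H$, and for $g \in G$
put
\[
t(g) := (H,\, Hg,\, Hg^2,\, \ldots) .
\]
If $\tau = t(g)$, then $t(k)=\tau$ is equivalent to $\tau k = \tau g$.
So $t^{-1}(\tau) = G_\tau g$, and $G_\tau = H_\tau$ because $\tau$ begins with $H$.
Also $t(g)h = t(g^h)$ for $h \in H$. By \eqref{eqOrbit}, $|H|$ divides the size of any
union of fibres of $t$ that is invariant under conjugation by $H$.

The sets in (i) and (ii) have this invariance, since
$\langle x,g\rangle^h = \langle x,g^h\rangle$ for $h \in N_G(x)$.
To see that they are unions of fibres, suppose that $t(k)=t(g)$, so that $k^i \in Hg^i$ for
all $i \geq 0$. Then $HkH = HgH$ and $\langle x\rangle^{k^i} = \langle x\rangle^{g^i}$ for
all $i$. By the first paragraph of the proof of Theorem~\ref{thMain}, $\langle x,k\rangle$
is soluble if and only if $\langle x,g\rangle$ is. This gives (i).

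If $H$ centralizes $x$, then even $x^{k^i} = x^{g^i}$, and so $[x^m,k^i] = [x^m,g^i]$ for
all $m,i \geq 0$. These commutators generate $[\langle x\rangle,\langle g\rangle]$, which
is the derived subgroup of $\langle x,g\rangle$, and likewise for $k$.
Hence $\langle x,k\rangle' = \langle x,g\rangle'$. As $\ell \geq 1$, it follows that
$k \in \Sol_{G,\ell}(x)$ if and only if $g \in \Sol_{G,\ell}(x)$, which gives (ii).
\end{proof}

\vspace{0.2cm}\noindent
{\bfseries AI statement:} This note was written by an AI model.

\end{document}
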